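\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\usepackage[utf8]{inputenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dev}{\mathrm{dev}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\euler}{\mathbf{eu}}
\newcommand{\EE}{\mathbf{E}}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{BigThm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}

\title{Embedded polygons and hyperbolic surfaces with one branch point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
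Deroin and Tholozan proved that a representation of a closed surface group of genus $g\geq 2$ into $\PSL(2,\R)$ with Euler class $3-2g$ is the holonomy of a hyperbolic metric with one simple branch point. We give a short elementary proof. It also shows that such a metric can be obtained by gluing the sides of an embedded geodesic $4g$-gon in the hyperbolic plane.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $S$ is a closed connected oriented surface of genus $g\geq 2$, $\H$ is the hyperbolic plane, and $G=\PSL(2,\R)$ is its group of orientation-preserving isometries. A \emph{branched hyperbolic metric} on $S$ is a hyperbolic metric with finitely many cone points whose angles are integer multiples of $2\pi$. Its lift to the universal cover is pulled back from $\H$ by a \emph{developing map} $\dev:\widetilde S\to\H$, which reads $z\mapsto z^k$ in oriented charts near a point of angle $2k\pi$. This map is equivariant under a representation $\rho:\pi_1(S)\to G$, the \emph{holonomy}. The area of the metric is the \emph{volume}
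\[\Vol(\rho)=-2\pi\,\euler(\rho)~,\]
where $\euler(\rho)\in\Z$ denotes the Euler class.

Which representations are holonomies? Goldman \cite{Goldman88} showed that those of maximal volume $2\pi(2g-2)$ come from smooth hyperbolic metrics. Tan \cite{Tan} found representations of positive volume, at most $2\pi(2g-4)$, that come from no branched metric. The value in between was the subject of a conjecture of Goldman and Neumann (see \cite{Goldman06}), recently settled by Deroin and Tholozan \cite{DT}. We give a new proof of their theorem, which also yields the last sentence of the statement below.

\begin{BigThm}
Let $\rho:\pi_1(S)\to G$ have volume $2\pi(2g-3)$, that is, Euler class $3-2g$. Then $S$ carries a hyperbolic metric with holonomy $\rho$ whose only singularity is a branch point of angle $4\pi$. Such a metric can be obtained from an embedded geodesic $4g$-gon in $\H$ by gluing its sides in pairs.
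\end{BigThm}

\subsection{The approach}

Cut $S$ into a $4g$-gon along a system $\A$ of $2g$ loops with a common base point. A representation $\rho$ and a point $p\in\H$ turn this $4g$-gon into a closed geodesic polygon in $\H$. If that polygon is embedded, gluing its sides gives the metric we want (Proposition~\ref{p:gluing}). To find an embedded polygon, we minimise
\[\sum_{a\in\A}d\bigl(p,\rho(a)p\bigr)^2\]
over $\A$, over $p$, and over all $\rho$ in a hypothetical set of counterexamples.

At a minimum, cutting along a diagonal and regluing cannot shorten the polygon. This keeps the sides from crossing, provided that the vertices are distinct (Lemma~\ref{l:sides}). If two vertices coincide, some cut and paste produces a second minimum. Comparing the derivatives in $p$ at the two minima then shows that $\rho$ kills an essential simple closed curve (Lemma~\ref{l:vertices}). The Milnor--Wood inequality forbids this in Euler class $3-2g$.

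Besides elementary surface topology and plane hyperbolic geometry, we use only the classical properties of the Euler class listed in Section~\ref{ss:euler}.

\subsection{Notes and references}

The proof in \cite{DT} follows equivariant harmonic maps along a minimising sequence in the Deligne--Mumford compactification. It classifies the possible degenerations and rebuilds a metric from pieces with boundary. We keep two of its guiding ideas: to minimise an energy, and to use that the conclusion is open and invariant under the mapping class group, so that it suffices to reach it in a limit. Here the energy is a finite sum, and no degeneration occurs.

Earlier, Mathews \cite{Mathews} had geometrised almost every representation of Euler class $\pm(2g-3)$ that sends a non-separating simple closed curve to an elliptic element; see also Faraco \cite{Faraco18}. For general Euler class, Lin \cite{Lin} uses harmonic maps and surgeries to treat the representations that send every simple closed curve to a hyperbolic element, and Faraco \cite{Faraco26} determines which discrete representations are holonomies.

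Shortening generators by elementary moves is an idea that goes back to Nielsen. For representations into $G$, reduction procedures appear in the work of Goldman on the one-holed torus \cite{Goldman03} and of March\'e and Wolff in genus~$2$ \cite{MW16,MW19}. Shortest systems of loops and shortest spines on a surface with a \emph{given} metric are studied in \cite{EW,MNPR}. Minimising a sum of squares over a conjugacy class is in the spirit of Kempf and Ness \cite{KN}. A different use of fundamental polygons, for representations of maximal volume, can be found in \cite{ABG}.

\section{Preliminaries on curves and loops}

Fix a point $x\in S$ and a lift $\tilde x\in\widetilde S$, so that $\Gamma=\pi_1(S,x)$ acts on $\widetilde S$. Let $\Homeo_+(S,x)$ be the group of orientation-preserving homeomorphisms of $S$ fixing $x$. We call a subset of $\Hom(\Gamma,G)$ \emph{invariant} if it is preserved by conjugation by $G$ and by the maps $\rho\mapsto\rho\circ\tau_*$ for $\tau\in\Homeo_+(S,x)$. A closed curve is \emph{essential} if it is not null-homotopic, and $\rho$ \emph{kills} it if $\rho$ sends its homotopy class to $\Id$.

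\subsection{The Euler class}\label{ss:euler}

The following facts are classical, and hold in every genus $g\geq1$; see \cite{Milnor,Wood,Goldman88}.
\begin{enumerate}
\item The level sets of $\euler:\Hom(\Gamma,G)\to\Z$ are closed and invariant.
\item Let $a_1,b_1,\dots,a_g,b_g$ be standard generators of $\Gamma$, and let $A_i,B_i$ be lifts of $\rho(a_i),\rho(b_i)$ to the universal cover $\widetilde G$. Then $\prod_i[A_i,B_i]=\zeta^{\euler(\rho)}$, where $\zeta$ is a fixed generator of the infinite cyclic centre of $\widetilde G$.
\item (Milnor--Wood inequality.) We have $|\euler(\rho)|\leq 2g-2$.
\item For every smooth $\rho$-equivariant map $f:\widetilde S\to\H$, we have $\Vol(\rho)=\int_S f^*\vol_\H$.
\end{enumerate}
They have a well-known consequence.

\begin{lem}\label{l:killing}
If $\rho$ kills an essential simple closed curve, then $|\euler(\rho)|\leq 2g-4$.
\end{lem}

\begin{proof}
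By the classification of surfaces, we can choose standard generators so that the curve represents either $a_1$ or $c_h=[a_1,b_1]\cdots[a_h,b_h]$ with $1\leq h\leq g-1$. If $\rho(a_1)=\Id$ then $\rho(c_1)=\Id$, so in both cases $\rho(c_h)=\Id$ for some such $h$. The images of the first $2h$ generators and of the remaining ones then define representations $\rho'$ and $\rho''$ of the closed surface groups of genera $h$ and $g-h$. By (2) we have $\euler(\rho)=\euler(\rho')+\euler(\rho'')$. By (3),
\[|\euler(\rho)|\leq(2h-2)+\bigl(2(g-h)-2\bigr)=2g-4~.\qedhere\]
\end{proof}

\subsection{Systems of loops}\label{ss:systems}

A \emph{system of loops} $\A$ is the set of edges of a cell decomposition of $S$ with a single vertex $x$ and a single face. It consists of $2g$ loops, which generate $\Gamma$ and form a basis of $H_1(S,\Z)$. Cutting $S$ along $\A$ gives a closed disc $D$ with $4g$ vertices and $4g$ sides. Each side $e$ is glued to a side $\bar e$, and both project to the same loop of $\A$. The pattern in which the cyclically ordered sides are paired determines $\A$ up to $\Homeo_+(S,x)$. Hence there are only finitely many systems up to $\Homeo_+(S,x)$.

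Let $u\neq v$ be vertices of $D$. The \emph{chord} $uv$ is the side joining them if they are consecutive, and otherwise a simple arc joining them through the interior of $D$. It projects to a simple loop in $S$. The vertices $u$ and $v$ divide $\partial D$ into two arcs. We say that $uv$ \emph{separates} $e$ from $\bar e$ if these two sides lie in different arcs.

\begin{lem}\label{l:chords}
\begin{enumerate}
\item[(i)] Every chord projects to an essential simple loop.
\item[(ii)] If $uv$ separates $e$ from $\bar e$, then replacing the projection of $e$ in $\A$ by the projection of $uv$ gives a system of loops.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose first that $uv$ is a side. Then (i) holds because the loops of $\A$ are non-zero in homology. In (ii), the chord must be $e$ or $\bar e$, and $\A$ does not change.

Otherwise, the chord cuts $D$ into two discs. If its projection were null-homotopic, it would bound a closed disc $B\subset S$. The interiors of the two pieces of $D$ are connected, avoid $\partial B$ and lie on its two sides, so one of them is contained in $B$. Then $B$ contains a loop of $\A$, which is absurd. This proves (i). In (ii), the sides $e$ and $\bar e$ belong to different pieces. Gluing the pieces along $e$ and $\bar e$ gives a disc, which is the single face of the new decomposition.
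\end{proof}

\section{Building hyperbolic surfaces from polygons}

Let $\A$ be a system of loops, and lift the projection $D\to S$ to a map $D\to\widetilde S$. Each vertex $v$ of $D$ is sent to $\gamma_v\tilde x$ for a unique $\gamma_v\in\Gamma$, and the chord $uv$ projects to a loop representing $\gamma_u^{-1}\gamma_v$. Given $\rho\in\Hom(\Gamma,G)$ and $p\in\H$, set
\[p_v=\rho(\gamma_v)\,p~.\]

\begin{defi}
The \emph{polygon} of $(\rho,\A,p)$ is the closed curve formed by the geodesic segments $[p_u,p_v]$, where $uv$ runs over the sides of $D$. It is \emph{embedded} if any two non-consecutive sides of $D$ give disjoint segments. We denote by $\Omega\subset\Hom(\Gamma,G)$ the set of all $\rho$ whose polygon is embedded for some $\A$ and some $p$.
\end{defi}

Changing the lift of $D$ only moves the polygon by an isometry. An embedded polygon is a Jordan curve. Indeed, if a segment were reduced to a point, or if two consecutive segments overlapped, then two segments whose positions differ by $2$ would meet.

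\begin{lem}\label{l:open}
The set $\Omega$ is open and invariant.
\end{lem}

\begin{proof}
The points $p_v$ depend continuously on $\rho$, and disjointness of compact segments is an open condition. For $h\in G$ and $\tau\in\Homeo_+(S,x)$, the triples $(h(\rho\circ\tau_*)h^{-1},\A,hp)$ and $(\rho,\tau(\A),p)$ have isometric polygons.
\end{proof}

\begin{prop}\label{p:gluing}
Let $\rho\in\Omega$ have positive volume. Then gluing the sides of an embedded polygon for $\rho$ gives a branched hyperbolic metric on $S$ with holonomy $\rho$. It is smooth away from $x$, and its angle at $x$ is $(4g-2)\pi-\Vol(\rho)$.
\end{prop}

\begin{proof}
Let the polygon of $(\rho,\A,p)$ be embedded. Let $\Delta\subset\H$ be the closed disc that it bounds, and $\Theta$ the sum of the interior angles of $\Delta$. Parametrise the loops of $\A$ by $[0,1]$, and lift the cell decomposition to $\widetilde S$. We define a $\rho$-equivariant map $\dev:\widetilde S\to\H$ cell by cell. Send each vertex $\gamma\tilde x$ to $\rho(\gamma)p$, and each edge to a geodesic segment at constant speed. This maps $\partial D$ homeomorphically onto $\partial\Delta$. Extend it to a homeomorphism $D\to\Delta$, and then to the other faces by equivariance.

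Since $\Gamma$ and $G$ preserve orientation, $\dev$ either preserves the orientation of every face or reverses the orientation of every face. Two faces adjacent along an edge are therefore sent, near an interior point of that edge, to opposite sides of its image. Thus $\dev$ is a local homeomorphism away from $\Gamma\tilde x$.

The metric pulled back by $\dev$ descends to $S$, and makes it isometric to $\Delta$ with its sides glued in pairs. It is hyperbolic away from $x$, and has a cone point of angle $\Theta$ at $x$. A small circle about $\tilde x$ covers a circle about $p$, with some degree $\pm k$. Hence $\Theta=2k\pi$, and $\dev$ reads $z\mapsto z^k$ or $z\mapsto\bar z^k$ near $\tilde x$. In particular, $\dev$ is smooth for the conformal structure of this metric. By (4) and the area formula for hyperbolic polygons,
\[\Vol(\rho)=\pm\,\mathrm{Area}(\Delta)=\pm\bigl((4g-2)\pi-\Theta\bigr)~,\]
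with the sign $+$ exactly when $\dev$ preserves orientation. As $\Vol(\rho)>0$, the sign is $+$. So $\dev$ is a developing map with holonomy $\rho$, and $\Theta$ has the stated value.
\end{proof}

\section{Polygons of least energy}

This section contains the core of the argument, which is the following statement.

\begin{prop}\label{p:key}
Let $X\subset\Hom(\Gamma,G)$ be non-empty, closed and invariant. Assume that no element of $X$ kills an essential simple closed curve. Then $X$ meets $\Omega$.
\end{prop}

We fix such a set $X$ for the rest of the section.

\subsection{Minimising the energy}

Define the \emph{energy} of a triple $(\rho,\A,p)$ by
\[\EE(\rho,\A,p)=\sum_{a\in\A}d\bigl(p,\rho(a)p\bigr)^2~.\]
Since $d^2$ is smooth on all of $\H\times\H$, the energy is a smooth function of $p$, even at points where some of its terms vanish.

\begin{lem}\label{l:minimum}
The energy attains its minimum over all triples $(\rho,\A,p)$ with $\rho\in X$.
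\end{lem}

\begin{proof}
For $h\in G$ and $\tau\in\Homeo_+(S,x)$, we have
\[\EE\bigl(h(\rho\circ\tau_*)h^{-1},\A,hp\bigr)=\EE\bigl(\rho,\tau(\A),p\bigr)~.\]
As $X$ is invariant, we may therefore fix $p$ and restrict $\A$ to a finite list of systems. For each of these, $\rho\mapsto\EE(\rho,\A,p)$ is continuous and proper, because $\A$ generates $\Gamma$ and $G$ acts properly on $\H$. So it attains its minimum on the closed set $X$.
\end{proof}

From now on, $(\rho,\A,p)$ is a minimising triple. We will show that its polygon is embedded. For a side $e=vw$ of $D$, write $\ell(e)=d(p_v,p_w)$. The exchange in Lemma~\ref{l:chords}(ii) replaces the term $\ell(e)^2$ of the energy by $d(p_u,p_v)^2$, and leaves the other terms unchanged. By minimality, for every chord $uv$ and every side $e$,
\begin{equation}\label{eq:exchange}
\text{if $uv$ separates $e$ from $\bar e$, then}\quad \ell(e)\leq d(p_u,p_v)~.\tag{$*$}
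\end{equation}

\subsection{The vertices are distinct}

\begin{lem}\label{l:vertices}
The $4g$ points $p_v$ are pairwise distinct.
\end{lem}

\begin{proof}
Suppose that two vertices of $D$ have the same image $m\in\H$. Not every vertex has image $m$. Otherwise $\rho(\Gamma)$ would fix $p$, so it would be abelian, and $\rho$ would kill the essential simple closed curve $[a_1,b_1]$. Going around $\partial D$, we thus find a side $e=vw$ with $p_v=m$ and $p_w\neq m$. Let $u\neq v$ be another vertex with $p_u=m$.

Since $d(p_u,p_v)=0<\ell(e)$, the chord $uv$ does not separate $e$ from $\bar e$, by \eqref{eq:exchange}. Moving its endpoint from $v$ to $w$ transfers $e$, and no other side, from one arc of $\partial D$ to the other. Hence $uw$ does separate $e$ from $\bar e$. Let $\A'$ be the system obtained by exchanging $e$ for $uw$. For $q\in\H$, set
\[F(q)=\EE(\rho,\A',q)-\EE(\rho,\A,q)
=d\bigl(\rho(\gamma_u)q,\rho(\gamma_w)q\bigr)^2-d\bigl(\rho(\gamma_v)q,\rho(\gamma_w)q\bigr)^2~.\]
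We have $F(p)=0$ because $p_u=p_v$. Thus $(\rho,\A',p)$ is also a minimising triple. The smooth functions $\EE(\rho,\A,\cdot)$ and $\EE(\rho,\A',\cdot)$ are then both minimal at $p$, and so $\nabla F(p)=0$.

Let $\xi\in T_m\H$ be the non-zero vector with $\exp_m\xi=p_w$. The gradient of $d(\cdot,p_w)^2$ at $m$ is $-2\xi$. When we differentiate $F$ at $p$, the two contributions from the motion of $\rho(\gamma_w)q$ cancel, again because $p_u=p_v$. There remains
\[0=\nabla F(p)=2\,\rho(\gamma_v)^{-1}_*\xi-2\,\rho(\gamma_u)^{-1}_*\xi~.\]
Two elements of $G$ that agree on a non-zero tangent vector are equal. Hence $\rho(\gamma_u)=\rho(\gamma_v)$, which means that $\rho$ kills the projection of the chord $uv$. By Lemma~\ref{l:chords}(i), this contradicts the assumption on $X$.
\end{proof}

\subsection{The sides do not meet}

\begin{lem}\label{l:sides}
Any two non-consecutive sides $e$ and $f$ of $D$ give disjoint segments in $\H$.
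\end{lem}

\begin{proof}
We first name the four endpoints, writing $e=uu'$ and $f=vv'$, in such a way that
\[uv' \text{ separates $e$ from $\bar e$}\qquad\text{and}\qquad vu'\text{ separates $f$ from $\bar f$}~.\]
If $f=\bar e$, name them so that their cyclic order is $u,u',v',v$. Then both chords separate $e$ from $f$. If $f\neq\bar e$, remove the interiors of $e$ and $f$ from $\partial D$. This leaves two arcs, each joining an endpoint of $e$ to an endpoint of $f$. Let $u$ be the endpoint of $e$ on the arc containing $\bar e$. Then the chord from $u$ to either endpoint of $f$ separates $e$ from $\bar e$. Likewise, let $v$ be the endpoint of $f$ on the arc containing $\bar f$. Then the chord from $v$ to either endpoint of $e$ separates $f$ from $\bar f$.

Now \eqref{eq:exchange} gives
\[d(p_u,p_{u'})\leq d(p_u,p_{v'})\qquad\text{and}\qquad d(p_v,p_{v'})\leq d(p_v,p_{u'})~.\]
By Lemma~\ref{l:vertices}, the points $p_{u'}$ and $p_{v'}$ are distinct. Let $L$ be their perpendicular bisector. By the first inequality, the segment $[p_u,p_{u'}]$ lies in the closed half-plane bounded by $L$ that contains $p_{u'}$. Since $p_{u'}\notin L$, it can meet $L$ only at $p_u$. By the second inequality, $[p_v,p_{v'}]$ lies in the opposite closed half-plane, and can meet $L$ only at $p_v$. Since $p_u\neq p_v$ by Lemma~\ref{l:vertices}, the two segments are disjoint.
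\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:key}]
By Lemma~\ref{l:sides}, the polygon of the minimising triple $(\rho,\A,p)$ is embedded. Hence $\rho\in X\cap\Omega$.
\end{proof}

\section{Representations of almost maximal volume}

\begin{proof}[Proof of the Main Theorem]
Let $X$ be the set of representations of Euler class $3-2g$ that do not belong to $\Omega$. It is closed and invariant, by (1) and Lemma~\ref{l:open}. By Lemma~\ref{l:killing}, none of its elements kills an essential simple closed curve. Since $X$ does not meet $\Omega$, Proposition~\ref{p:key} shows that it is empty.

Every representation $\rho$ of Euler class $3-2g$ thus has an embedded polygon. By Proposition~\ref{p:gluing}, gluing the sides of this polygon gives a branched hyperbolic metric with holonomy $\rho$. This metric is smooth away from $x$, and its angle at $x$ is
\[(4g-2)\pi-2\pi(2g-3)=4\pi~.\qedhere\]
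\end{proof}

\begin{rmk}
The same proof applies to Euler class $2-2g$, where the angle at $x$ is $2\pi$. It therefore also recovers Goldman's theorem that representations of maximal volume are Fuchsian.
\end{rmk}

\begin{rmk}
For a representation $\rho$ of any Euler class, consider the smallest closed invariant set containing $\rho$. Proposition~\ref{p:key} and Lemma~\ref{l:open} give an alternative: either $\rho$ has an embedded polygon, or this set contains a representation that kills an essential simple closed curve.
\end{rmk}

\begin{thebibliography}{MNPR15}

\bibitem[ABG07]{ABG}
S.~Anan'in and E.~C. Bento Gon\c{c}alves, \emph{A hyperelliptic view on Teichm\"uller space. I}, arXiv:0709.1711.

\bibitem[DT26]{DT}
B.~Deroin and N.~Tholozan, \emph{Holonomies of hyperbolic surfaces with one branch point}, arXiv:2610.42079.

\bibitem[EW05]{EW}
J.~Erickson and K.~Whittlesey, \emph{Greedy optimal homotopy and homology generators}, Proc. 16th ACM--SIAM Symposium on Discrete Algorithms (2005), 1038--1046.

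\bibitem[Far18]{Faraco18}
G.~Faraco, \emph{Geometrization of almost extremal representations in $\mathrm{PSL}_2\R$}, arXiv:1802.00755.

\bibitem[Far26]{Faraco26}
G.~Faraco, \emph{Geometrising discrete representations in $\PSL(2,\R)$}, arXiv:2611.28570.

\bibitem[Gol88]{Goldman88}
W.~M. Goldman, \emph{Topological components of spaces of representations}, Invent. Math. \textbf{93} (1988), 557--607.

\bibitem[Gol03]{Goldman03}
W.~M. Goldman, \emph{The modular group action on real $\mathrm{SL}(2)$-characters of a one-holed torus}, Geom. Topol. \textbf{7} (2003), 443--486.

\bibitem[Gol06]{Goldman06}
W.~M. Goldman, \emph{Mapping class group dynamics on surface group representations}, in Problems on mapping class groups and related topics, Proc. Sympos. Pure Math. \textbf{74} (2006), 189--214.

\bibitem[KN79]{KN}
G.~Kempf and L.~Ness, \emph{The length of vectors in representation spaces}, in Algebraic geometry (Copenhagen, 1978), Lecture Notes in Math. \textbf{732} (1979), 233--243.

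\bibitem[Lin26]{Lin}
Y.~Lin, \emph{Goldman's ergodicity conjecture and branched developing maps}, arXiv:2611.20374.

\bibitem[Mat10]{Mathews}
D.~V. Mathews, \emph{Hyperbolic cone-manifold structures with prescribed holonomy II: higher genus}, arXiv:1006.5384.

\bibitem[Mil58]{Milnor}
J.~Milnor, \emph{On the existence of a connection with curvature zero}, Comment. Math. Helv. \textbf{32} (1958), 215--223.

\bibitem[MNPR15]{MNPR}
B.~Martelli, M.~Novaga, A.~Pluda and S.~Riolo, \emph{Spines of minimal length}, arXiv:1511.02367.

\bibitem[MW16]{MW16}
J.~March\'e and M.~Wolff, \emph{The modular action on $\mathrm{PSL}_2(\R)$-characters in genus $2$}, Duke Math. J. \textbf{165} (2016), 371--412.

\bibitem[MW19]{MW19}
J.~March\'e and M.~Wolff, \emph{Six-point configurations in the hyperbolic plane and ergodicity of the mapping class group}, Groups Geom. Dyn. \textbf{13} (2019), 731--766.

\bibitem[Tan94]{Tan}
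S.~P. Tan, \emph{Branched $\mathbb{CP}^1$-structures on surfaces with prescribed real holonomy}, Math. Ann. \textbf{300} (1994), 649--667.

\bibitem[Woo71]{Wood}
J.~W. Wood, \emph{Bundles with totally disconnected structure group}, Comment. Math. Helv. \textbf{46} (1971), 257--273.

\end{thebibliography}

\end{document}
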